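\documentclass[10pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PTP}{\mathfrak{S}^{\pitchfork}}
\newcommand{\linext}[1]{\operatorname{LinExt}(#1)}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\LRmax}{\mathsf{LRmax}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\pcyc}{\mathsf{pcyc}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Pa}{P_{\overline{a}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Whitney Numbers for Poset Cones by Erasing a Minimal Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

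\begin{document}

\begin{abstract}
Dorpalen-Barry, Kim and Reiner showed that the Whitney numbers of the cone of a
poset $P$ in the braid arrangement count the linear extensions of $P$ by their
$P$-left-to-right maxima. They did so through a bijection with the permutations
that fix a point of the cone. We prove their theorem, with the same statistic and
the same bijection, by a short induction. In a word, as in cycle notation, a
minimal element either has no predecessor and can be deleted, or has one and can
be merged with it. The argument needs no chamber-counting theorem and no standard
form for permutations. We also give short proofs of their formulas for disjoint
unions of chains and for posets of width two.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

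A finite arrangement $\A$ of hyperplanes cuts $V=\R^n$ into open
\emph{chambers}. A nonempty intersection $\K$ of open halfspaces bounded by
members of $\A$ is a \emph{cone}. Order the intersections $X$ of members of $\A$
by reverse inclusion, write $\mu$ for the M\"obius function of this order, and put
\[
\Poin(\K,t):=\sum_{X:\ X\cap\K\neq\varnothing}|\mu(V,X)|\;t^{\,n-\dim X}.
\]
The coefficients of this \emph{Poincar\'e polynomial} are the \emph{Whitney
numbers} of $\K$. By a theorem of Zaslavsky \cite[Example A, p.~275]{zaslavsky},
they add up to the number of chambers in $\K$.

In the \emph{braid arrangement}, whose hyperplanes are $v_a=v_b$, the cones are
the sets
\[
\K_P:=\{v\in\R^P: v_a<v_b\text{ whenever }a<_P b\},
\]
where $P$ is a partial order on a set of $n$ integers. The chambers in $\K_P$ are
indexed by the set $\linext{P}$ of \emph{linear extensions}, the words that list
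the elements of $P$ with $a$ before $b$ whenever $a<_P b$. Write $\Poin(P,t)$ for
$\Poin(\K_P,t)$. When $P$ is an antichain, one has the classical identities
\begin{equation}\label{antichain}
\Poin(P,t)=\sum_{\tau\in\Sym_n}t^{n-\cyc(\tau)}
=\sum_{\sigma\in\Sym_n}t^{n-\LRmax(\sigma)}
=\prod_{i=0}^{n-1}(1+it),
\end{equation}
in which $\cyc$ counts cycles and $\LRmax$ counts left-to-right maxima; see
\cite[\S1.3]{ec1}. Dorpalen-Barry, Kim and Reiner \cite{DKR} extended all three
expressions. The five theorems below are theirs, and carry the same numbers as in
\cite{DKR}. Our purpose is a simpler proof of the central one,
Theorem~\ref{main-thm}.

\medskip
Section~\ref{sect:prelim} begins with the first expression in \eqref{antichain}.
A permutation $\tau$ of the elements of $P$ is \emph{$P$-transverse} if some
$v\in\K_P$ is constant on each cycle of $\tau$. Let $\PTP(P)$ be the set of these
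permutations. The following is little more than a restatement of the definition
of $\Poin(P,t)$.

\begin{thm}\label{cycles-thm}
Every poset $P$ on $n$ integers satisfies
\[
\Poin(P,t)=\sum_{\tau\in\PTP(P)}t^{n-\cyc(\tau)}.
\]
\end{thm}

\noindent
The rest of that section shows that $\linext P$ and $\PTP(P)$ decompose in the
same way when a minimal element is erased.

Section~\ref{sect:bijection} turns to the second expression. Cut
$\sigma\in\linext P$ from left to right into consecutive pieces $L_1,L_2,\ldots$,
its \emph{levels}, making each in turn as long as it can be while remaining an
antichain. A letter of $L_k$ is \emph{essential} if $k=1$ or if it lies above
some letter of $L_{k-1}$ in $P$. A \emph{$P$-left-to-right maximum} is an
essential letter that exceeds, as an integer, all earlier essential letters of its
level. Let $\LRmax_P(\sigma)$ be the number of these. Cutting $\sigma$ just
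before each of them, and reading the pieces as cycles, gives a permutation
$\Psi_P(\sigma)$ with $\LRmax_P(\sigma)$ cycles.

\begin{thm}\label{main-thm}
For every poset $P$ on $n$ integers, $\Psi_P$ is a bijection from $\linext P$
onto $\PTP(P)$. Hence its inverse $\Phi$ satisfies
$\LRmax_P(\Phi(\tau))=\cyc(\tau)$, and
\[
\Poin(P,t)=\sum_{\sigma\in\linext P}t^{n-\LRmax_P(\sigma)}.
\]
\end{thm}

The proof in \cite{DKR} first characterizes the cycle partitions of
$P$-transverse permutations by means of quotient preposets. It uses the quotient
to define levels, essential elements and a standard form for such permutations,
and shows that these match the notions for words. The classical fundamental
bijection then gives the injectivity of $\Phi$, and Zaslavsky's theorem gives its
surjectivity. None of these steps is needed here. We check only that $\Psi_P$,
once its first level is allowed to be restricted, commutes with erasing one
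letter. In particular, the equality $\#\linext P=\#\PTP(P)$, which is Zaslavsky's
theorem for $\K_P$, comes out as a consequence.

Section~\ref{sect:chains} treats the disjoint union $\Pa$ of chains of sizes
$\overline a=(a_1,\ldots,a_\ell)$, where $a_i\geq0$ and $\sum_i a_i=n$. A linear
extension $\sigma$ of $\Pa$ amounts to a multiset permutation, and
$\pcyc(\sigma)$ denotes the number of factors in Foata's decomposition of it into
prime cycles, recalled in that section.

\begin{thm}\label{chains-thm}
There is a bijection $\linext{\Pa}\to\PTP(\Pa)$ carrying $\pcyc$ to $\cyc$.
Hence
\[
\Poin(\Pa,t)=\sum_{\sigma\in\linext{\Pa}}t^{n-\pcyc(\sigma)}.
\]
\end{thm}

\begin{thm}\label{gf-thm}
Let $e_j$ be the elementary symmetric polynomial of degree $j$ in
$z_1,\ldots,z_\ell$. Then\footnote{The statement in the arXiv version of
\cite{DKR} prints the range of summation as $\{1,2,\ldots\}^\ell$. The proof there
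uses the range given here.}
\[
\sum_{\overline a\in\{0,1,2,\ldots\}^\ell}\Poin(\Pa,t)\,z_1^{a_1}\cdots z_\ell^{a_\ell}
=\frac{1}{1-\sum_{j=1}^\ell (t-1)(2t-1)\cdots((j-1)t-1)\,e_j}.
\]
\end{thm}

Section~\ref{sect:width} treats posets whose elements are partitioned into two
chains $P_1,P_2$. A \emph{descent} of a linear extension is then a letter of
$P_2$ followed directly by an incomparable letter of $P_1$, and $\des_{P_1,P_2}$
counts descents.

\begin{thm}\label{width-thm}
If $P$ is partitioned into chains $P_1$ and $P_2$, then
\[
\Poin(P,t)=\sum_{\sigma\in\linext P}t^{\des_{P_1,P_2}(\sigma)}.
\]
\end{thm}

We close with the sources of the method and some related work. For an antichain,
erasing a letter is the textbook proof of the recurrence for Stirling numbers
\cite[\S1.3]{ec1}, and its reverse is the Chinese restaurant process of Dubins and
Pitman \cite[\S3.1]{pitman}. For general posets the closest precedent is due to
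Jen\v{c}a and Sarkoci \cite[\S4]{JS}, who count cyclic classes of linear
extensions by merging a fixed minimal element with its cyclic successor. The half
of Lemma~\ref{erase-lem} that concerns words is a variant of their construction.
In width two, pairing a minimal element with its predecessor already occurs in
\cite[\S5]{DKR}, where it produces a bijection other than $\Psi_P$. A related way
of cutting linear extensions into antichains appears in Mitrovi\'c's work on
$(2+2)$-free posets \cite[\S4]{mitrovic}. The polynomial $\Poin(P,t)$ has also been
studied as a valuation by Ardila and Sanchez \cite[\S9.3]{AS}, and as a Hilbert
series by Dorpalen-Barry \cite{DB}. We know of no earlier proof of
Theorem~\ref{main-thm} besides that of \cite{DKR}; see also the thesis
\cite{thesis}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transverse permutations, deletion, and contraction}
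\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries and proof of Theorem~\ref{cycles-thm}}

We write $y\parallel x$ if $x$ and $y$ are incomparable in $P$. For a subset or a
word $R$, we write $\Min_P(R)$ for the set of minimal elements of the subposet on
the letters of $R$, and $R-x$ for $R$ with the letter $x$ removed, if it is
present. The empty poset has one linear extension and one transverse permutation.

For completeness we recall the proof of Theorem~\ref{cycles-thm}. It rests on the
familiar M\"obius function of the partition lattice, which we compute by an
argument credited in \cite{DKR} to Athanasiadis.

\begin{proof}[Proof of Theorem~\ref{cycles-thm}]
The intersections of the braid arrangement are the spaces $X_\pi$ of vectors
constant on the blocks of a set partition $\pi$, and $\dim X_\pi$ is the number of
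blocks. The permutations whose cycle partition refines $\pi$ form a group, which
contains a transposition unless $X_\pi=V$. Their signs therefore sum to $1$ if
$X_\pi=V$ and to $0$ otherwise. This is the defining recursion of $\mu$, so
$\mu(V,X_\pi)$ is the sum of the signs of the permutations with cycle partition
exactly $\pi$. These all have the same sign, so there are $|\mu(V,X_\pi)|$ of
them. They are $P$-transverse exactly when $X_\pi$ meets $\K_P$.
\end{proof}

\subsection{Erasing a minimal element}

\begin{defn}
Let $x$ be a minimal element of $P$. The \emph{deletion} $P-x$ is the subposet on
the other elements. For $y\parallel x$, the \emph{contraction} $P/xy$ is obtained
from $P-x$ by adding the relations
\begin{equation}\label{new-relations}
a<_{P/xy}b\qquad\text{for all }a\leq_P y\text{ and }b>_P x.
\end{equation}
\end{defn}

The elements $a$ form a down-set and the elements $b$ form an up-set disjoint from
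it, so $P/xy$ is again a poset. One may think of $x$ as having been merged into
$y$.

The \emph{predecessor} of $x$ in a word is the letter just before $x$; there is
none if $x$ comes first. The \emph{predecessor} of $x$ in a permutation $\tau$ is
$\tau^{-1}(x)$; we agree that there is none if $\tau$ fixes $x$. To \emph{erase}
$x$ from a permutation is to remove it from the cycle notation.

\begin{lem}\label{erase-lem}
Erasing a minimal element $x$ of $P$ gives bijections
\begin{align*}
\linext P&\longrightarrow\linext{P-x}\ \sqcup\ \bigsqcup_{y\parallel x}\linext{P/xy},\\
\PTP(P)&\longrightarrow\PTP(P-x)\ \sqcup\ \bigsqcup_{y\parallel x}\PTP(P/xy).
\end{align*}
In each, an object goes to the first part if $x$ has no predecessor in it, and to
the part indexed by $y$ if the predecessor is $y$.
\end{lem}

\begin{proof}
An arbitrary listing, or permutation, of the elements of $P$ is specified by the
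result of erasing $x$ together with the predecessor of $x$, if any, and these
data can be chosen freely. So we need only compare the conditions for membership
on the two sides.

Suppose $x$ has no predecessor. Placing $x$ first in a word violates no relation
of $P$. Likewise, points of $\K_P$ restrict to points of $\K_{P-x}$, and each
point of $\K_{P-x}$ extends to one of $\K_P$ by taking $v_x$ small enough. This
settles the first part.

Suppose $x$ has predecessor $y$. The relations of $P$ are those of $P-x$ together
with the relations $x<_Pb$. For a word, the latter now say that $y$ comes before
every $b>_Px$. For a permutation, the vectors constant on its cycles are those
constant on the cycles left after erasing $x$, extended by $v_x=v_y$. For these
vectors the relations $x<_Pb$ say that $v_y<v_b$ for every $b>_Px$. Neither
condition can hold if $y>_Px$. Otherwise $y\parallel x$, and by transitivity both
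conditions amount to imposing \eqref{new-relations}.
\end{proof}

The next consequence will be used only in Section~\ref{sect:width}.

\begin{coro}\label{recurrence}
If $x$ is minimal in $P$, then
\[
\Poin(P,t)=\Poin(P-x,t)+t\sum_{y\parallel x}\Poin(P/xy,t).
\]
\end{coro}

\begin{proof}
Erasing $x$ from $\tau$ preserves the exponent in Theorem~\ref{cycles-thm} if $x$
is fixed, and lowers it by one otherwise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From linear extensions to transverse permutations: proof of Theorem~\ref{main-thm}}
\label{sect:bijection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By induction, Lemma~\ref{erase-lem} already gives $\#\linext P=\#\PTP(P)$. To
apply the same induction to $\Psi_P$ we must deal with one obstacle. Deleting $x$
can create new minimal elements, and these must be kept out of the first level. We
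therefore specify the set $M$ of letters allowed there.

\subsection{The maps $\Psi_{P,M}$}

\begin{defn}\label{M-defn}
Let $M$ be any set of minimal elements of $P$, and let $\sigma\in\linext P$. Put
$M_0=\varnothing$, $M_1=M$ and $R_1=\sigma$. For $k\geq1$, let $L_k$ be the
longest prefix of $R_k$ whose letters all lie in $M_k$, and define $R_{k+1}$ and
$M_{k+1}$ by
\[
R_k=L_kR_{k+1},\qquad M_{k+1}=\Min_P(R_{k+1}).
\]
A letter of the \emph{level} $L_k$ is \emph{essential} if it is not in $M_{k-1}$.
A \emph{record} is an essential letter that exceeds, as an integer, all earlier
essential letters of its level. The permutation $\Psi_{P,M}(\sigma)$ is obtained
by cutting $\sigma$ just before each record and reading the pieces as cycles.
\end{defn}

The levels exhaust $\sigma$, because for $k\geq2$ the first letter of a nonempty
$R_k$ lies in $M_k$. The first letter of $\sigma$ is always a record: it lies in
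$L_1$ if it belongs to $M$, and otherwise it lies in $L_2$ and not in $M_1$.

Both extreme choices of $M$ give back the map of the Introduction:
\begin{equation}\label{extremes}
\Psi_{P,\Min_P(P)}=\Psi_P=\Psi_{P,\varnothing}.
\end{equation}
Indeed, for $M=\Min_P(P)$ we have $M_k=\Min_P(R_k)$ for all $k\geq 1$. A prefix of
$R_k$ is a down-set of $R_k$, so it is an antichain exactly when its letters lie
in $M_k$. For $k\geq2$, a letter of $L_k$ fails to be minimal in
$R_{k-1}=L_{k-1}R_k$ exactly when it lies above a letter of $L_{k-1}$. So the
levels and essential letters are those of the Introduction. Taking
$M=\varnothing$ instead makes $L_1$ empty and shifts every index by one.

\subsection{The induction}

\begin{lem}\label{record-lem}
Suppose $M\neq\varnothing$, and let $x$ be the smallest integer in $M$. Let
$\sigma\in\linext P$ correspond under Lemma~\ref{erase-lem} to
$\sigma'\in\linext{P'}$, where $P'$ is $P-x$ or $P/xy$. Then $x$ is a record of
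$\sigma$ only if it comes first, and the other records of $\sigma$ are exactly the
records of $\sigma'$ with respect to $(P',M-x)$.
\end{lem}

Here $M-x$ does consist of minimal elements of $P'$, since no element $b$ in
\eqref{new-relations} belongs to $M$.

\begin{proof}
First, every suffix $R$ of $\sigma$ that does not begin with $x$ satisfies
\begin{equation}\label{same-minima}
\Min_{P'}(R-x)=\Min_P(R)-x.
\end{equation}
If $x\notin R$, then $P$ and $P'$ agree on $R$, because any element $a$ in
\eqref{new-relations} comes before $x$. If $x\in R$, then its predecessor $y$ is
also in $R$. The letters $b>_Px$ then belong to neither side of
\eqref{same-minima}, and every other letter of $R-x$ has the same elements below
it in $P$ and in $P'$.

Next, use primes for the data of Definition~\ref{M-defn} attached to
$(P',M-x,\sigma')$. We claim that $R'_k=R_k-x$ and $M'_k=M_k-x$ for all $k\geq1$.
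This is clear for $k=1$; assume it for $k$. Since $x$ is in $M$ and is minimal in
$P$,
\begin{equation}\label{always-allowed}
x\in R_k\quad\text{implies}\quad x\in M_k.
\end{equation}
So the first letter of $R_k$ outside $M_k$ is not $x$, and it is also the first
letter of $R'_k$ outside $M'_k$. Both $R_{k+1}$ and $R'_{k+1}$ begin at this
letter, or both are empty if there is none. Thus $R'_{k+1}=R_{k+1}-x$, and
\eqref{same-minima} gives $M'_{k+1}=M_{k+1}-x$.

By the claim, each letter other than $x$ keeps its level, and is essential in
$\sigma'$ exactly when it is essential in $\sigma$. If $x$ lies in $L_1$, it is
the smallest letter there. If $x$ lies in $L_k$ with $k\geq2$, then
$x\in M_{k-1}$ by \eqref{always-allowed}, so $x$ is not essential. In either case
$x$ prevents no other letter from being a record, and is itself a record only if
it comes first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
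We show by induction on $n$ that every $\Psi_{P,M}$ is a bijection from
$\linext P$ onto $\PTP(P)$. This is trivial for $n=0$. For $n>0$ we may assume by
\eqref{extremes} that $M\neq\varnothing$. Let $x$ be the smallest integer in $M$.

By Lemma~\ref{record-lem}, $\Psi_{P,M}(\sigma)$ is obtained from
$\Psi_{P',M-x}(\sigma')$ by adding the cycle $(x)$ if $x$ comes first in $\sigma$,
and by inserting $x$ directly after $y$ if $x$ has predecessor $y$ in $\sigma$.
In other words, $\Psi_{P,M}$ is the composite
\[
\linext P\xrightarrow{\ \text{erase }x\ }\bigsqcup_{P'}\linext{P'}
\xrightarrow{\ \Psi_{P',M-x}\ }\bigsqcup_{P'}\PTP(P')
\xrightarrow{\ \text{restore }x\ }\PTP(P),
\]
with the unions indexed as in Lemma~\ref{erase-lem}. The outer maps are bijections
by that lemma, and the middle one is a bijection by induction.

In particular $\Psi_P$ is a bijection. Since $\Psi_P(\sigma)$ has
$\LRmax_P(\sigma)$ cycles, Theorem~\ref{cycles-thm} gives the formula for
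$\Poin(P,t)$.
\end{proof}

\begin{ex}
Let $P$ have the relations $1<_P2$ and $3<_P4$, and take $M=\{1,3\}$, so that
$x=1$. The table follows all six linear extensions through the composite above.
Bars separate the levels of $\sigma$.
\[
\begin{array}{c|c|c|c|c|c}
\sigma&\text{predecessor of }1&\text{relations of }P'&\sigma'&\Psi_{P',\{3\}}(\sigma')&\Psi_P(\sigma)\\ \hline
1|23|4&\text{none}&3<4&234&(23)(4)&(1)(23)(4)\\
13|24&\text{none}&3<4&324&(3)(2)(4)&(1)(3)(2)(4)\\
13|42&\text{none}&3<4&342&(3)(42)&(1)(3)(42)\\ \hline
31|24&3&3<2,\ 3<4&324&(3)(2)(4)&(31)(2)(4)\\
31|42&3&3<2,\ 3<4&342&(3)(42)&(31)(42)\\ \hline
3|41|2&4&3<4<2&342&(3)(4)(2)&(3)(41)(2)
\end{array}
\]
The last column gives $\Poin(P,t)=1+4t+t^2$. The second row shows the role of
$M$. The letter $2$ becomes minimal in $P-1$, and admitting it to the first level
would produce $(32)(4)$ in place of $(3)(2)(4)$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
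\section{Unions of incomparable chains: proofs of Theorems~\ref{chains-thm} and~\ref{gf-thm}}
\label{sect:chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Prime cycles and proof of Theorem~\ref{chains-thm}}

The following notions are Foata's; see \cite{CF} and \cite[\S5.1.2]{knuth}. A
\emph{multiset permutation} is a two-line array whose top row is weakly increasing
and whose bottom row is a rearrangement of the top row. The \emph{intercalation
product} of several arrays is formed by concatenating them and sorting the columns
by their top entries, keeping columns with equal top entries in order. A
\emph{prime cycle} is the array of a cyclic permutation of a nonempty set.

Every multiset permutation is a product of prime cycles. To see this for a
nonempty array, send each letter $i$ occurring in it to the bottom entry of the
leftmost column with top entry $i$. This map of a finite set to itself has a
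cycle. The columns along that cycle form a prime cycle that splits off as a left
factor, and one repeats with the remaining columns. Foata showed that the number
$\pcyc$ of factors does not depend on the factorization, which also follows from
the proof below.

Number the elements of $\Pa$ by $1,\ldots,n$, chain after chain and from bottom to
top, and let $c(p)\in\{1,\ldots,\ell\}$ be the index of the chain containing $p$.
Identify $\sigma\in\linext{\Pa}$ with the array whose $p$th column is
$\binom{c(p)}{c(\sigma_p)}$. Each multiset permutation with top row
$c(1),\ldots,c(n)$ arises exactly once. The bijection below is that of
\cite[\S4.3]{DKR}, described from the other side.

\begin{proof}[Proof of Theorem~\ref{chains-thm}]
Define $\Theta:\PTP(\Pa)\to\linext{\Pa}$ by letting $\Theta(\tau)$ be the array
with $p$th column $\binom{c(p)}{c(\tau(p))}$.

Take any $\sigma\in\linext{\Pa}$ and any factorization of its array into $k$ prime
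cycles. Let $v_p\in\{1,\ldots,k\}$ be the index of the factor that supplies column
$p$. If $p<_{\Pa}q$, then columns $p$ and $q$ have the same top entry, so they
come from different factors, and the sorting rule gives $v_p<v_q$. Thus
$v\in\K_{\Pa}$. Let $\tau(p)$ be the position of the column that comes from the
same factor as column $p$ and whose top entry is the bottom entry of column $p$.
The cycles of $\tau$ are the $k$ fibers of $p\mapsto v_p$. Hence $\tau$ is
transverse, $\cyc(\tau)=k$, and $\Theta(\tau)=\sigma$.

So $\Theta$ is onto. Its domain and range have the same size by
Theorem~\ref{main-thm}, so it is a bijection, and $k=\cyc(\Theta^{-1}(\sigma))$
for every factorization. The formula now follows from Theorem~\ref{cycles-thm}.
\end{proof}

\subsection{Proof of Theorem~\ref{gf-thm}}

The cancellation behind the M\"obius inversion formula of Cartier and Foata
\cite{CF} can be carried out directly on transverse permutations, for any poset.
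Put
\[
\beta_j:=\sum_{\rho\in\Sym_j}(-1)^{\cyc(\rho)}\,t^{j-\cyc(\rho)}=\prod_{i=0}^{j-1}(it-1).
\]
The product arises by inserting letters one at a time. Letter $i+1$ either forms a
new cycle, with weight $-1$, or follows one of the $i$ earlier letters, with
weight $t$.

\begin{lem}\label{cancel-lem}
Every nonempty poset $P$ satisfies
\[
\sum_{S\subseteq\Min_P(P)}\beta_{\#S}\,\Poin(P\setminus S,t)=0.
\]
\end{lem}

\begin{proof}
Call a cycle of $\tau\in\PTP(P)$ \emph{low} if all its elements are minimal in
$P$. Each $\tau$ has a low cycle: take $v\in\K_P$ constant on cycles, and a cycle
on which $v$ is smallest. Hence the sum of $(-1)^{\#C}t^{n-\cyc(\tau)}$ over all
pairs $(\tau,C)$, where $C$ is a set of low cycles of $\tau$, is zero.

Let $S$ be the union of the cycles in $C$. The pair $(\tau,C)$ splits into a
permutation of $S$ and a member of $\PTP(P\setminus S)$. Every such choice occurs,
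because a point of $\K_{P\setminus S}$ extends to one of $\K_P$ by giving all of
$S$ one sufficiently small coordinate. By Theorem~\ref{cycles-thm}, the pairs with
a given $S$ therefore contribute $\beta_{\#S}\,\Poin(P\setminus S,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gf-thm}]
The denominator on the right is $\sum_{j=0}^\ell\beta_je_j$. Multiply it by the
left side. The constant term of the product is $1$. Removing a set of $j$ minimal
elements from $\Pa$ shortens $j$ different chains by one element each. So for
$\overline a\neq0$, the coefficient of $z_1^{a_1}\cdots z_\ell^{a_\ell}$ in the
product is the sum in Lemma~\ref{cancel-lem} for $\Pa$, which vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descents in width two: proof of Theorem~\ref{width-thm}}
\label{sect:width}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

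It suffices to check that the descent polynomial obeys Corollary~\ref{recurrence}
for one choice of $x$.

\begin{proof}[Proof of Theorem~\ref{width-thm}]
We allow empty chains and use induction on $n$, the case $n=0$ being trivial. If
$P$ has only one minimal element $x$, then $x$ is comparable to everything and
always comes first, so deleting it changes neither side.

Otherwise the bottom element $x$ of $P_1$ is minimal in $P$. Apply
Lemma~\ref{erase-lem}, and partition $P-x$ and each $P/xy$ into the chains $P_1-x$
and $P_2$. If $x$ comes first in $\sigma$, erasing it does not change the number
of descents.

If $x$ has predecessor $y$, write $\sigma=u\,y\,x\,w$. All letters of $u\,y$ lie
in $P_2$, so the descents of $\sigma$ are $y\,x$ and those inside $w$. Each letter
of $w$ lies above $x$ in $P_1$ or above $y$ in $P_2$, hence above $y$ in $P/xy$.
Moreover $P$ and $P/xy$ agree on the letters of $w$. So the descents of $u\,y\,w$
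for $P/xy$ are just those inside $w$, and exactly one descent has been lost. By
induction,
\[
\sum_{\sigma\in\linext P}t^{\des_{P_1,P_2}(\sigma)}
=\Poin(P-x,t)+t\sum_{y\parallel x}\Poin(P/xy,t),
\]
and this is $\Poin(P,t)$ by Corollary~\ref{recurrence}.
\end{proof}

\end{document}
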